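# Endpoint Fefferman–Stein inequalities for general maximal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every weak type (1,1) inequality for a positive maximal operator extends to $\ell^q$-valued functions, $1<q<\infty$, with the constant multiplied by at most $1.6\,q/(q-1)$. Hence the endpoint Fefferman–Stein constant for Euclidean balls in $\mathbb R^n$ is comparable to the scalar constant, and is $O(\log\log n)$. The endpoint case of the vector-valued Hopf–Dunford–Schwartz conjecture of Charpentier and Deleaval also follows. The principle holds for $\ell^q(\ell^r)$ if and only if $q\le r$. For every UMD lattice we prove, by a different argument, the bound $O((\log n)^{1+\varepsilon})$ for the heat maximal operator.

## 1 Introduction

In 1971, Fefferman and Stein [4] proved that the centered Hardy–Littlewood maximal operator $M$ over Euclidean balls in $\mathbb R^n$ satisfies
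$$
\Big|\Big\{\Big(\sum_i (Mf_i)^q\Big)^{1/q}>\lambda\Big\}\Big|\le \frac{\mathsf C_n(\ell^q)}{\lambda}\int_{\mathbb R^n}\Big(\sum_i|f_i|^q\Big)^{1/q}dx,\qquad 1<q<\infty. \tag{1.1}
$$
Their proof bounds the best constant $\mathsf C_n(\ell^q)$ exponentially in $n$. Much more is known about the best constant $\mathsf C_n$ for a single function. Stein and Strömberg [10] proved $\mathsf C_n=O(n)$ and asked whether $\mathsf C_n$ is bounded. Spector and Stockdale [9] obtained $O(\sqrt n\log n)$, and $O(\log n)$ for the heat maximal operator. Wang, Yu, Zhang, Zhang and Zhao [12] then obtained $O(\log\log n)$ for both.

Vector-valued estimates have developed separately. Deleaval and Kriegler [2] showed that the $L^p$ version of (1.1), for $p>1$, has a dimension-free constant, even when $\ell^q$ is replaced by a UMD lattice. Charpentier and Deleaval [1] conjectured an $\ell^q$-valued form of the Hopf–Dunford–Schwartz maximal ergodic theorem, the theorem on which the bound $O(n)$ rests, and proved part of the range $p>1$. Xu [13] proved the whole range $p>1$, for UMD lattices, and left the endpoint open.

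So the first group of papers treats $p=1$ for scalar functions, and the second treats vector-valued functions for $p>1$. The usual passage to (1.1) is a Calderón–Zygmund decomposition. It loses an exponential factor in $\mathbb R^n$, and it is not available on a general measure space.

We show that no decomposition is needed: positivity alone gives
$$
\mathsf C_n\le \mathsf C_n(\ell^q)\le \frac{1.6\,q}{q-1}\,\mathsf C_n , \tag{1.2}
$$
and the same holds for every positive maximal operator. We first treat finitely many functions, which we replace by a single random function, their maximum with Fréchet multipliers. Then we pass to the limit. This is a max-stable analogue of the Marcinkiewicz–Zygmund method for linear operators (see [5, Chapter V]). We also show that the principle fails for some UMD lattices, and we treat the heat maximal operator on all UMD lattices directly.

We do not prove that $\mathsf C_n(\ell^q)$ is bounded in $n$. By (1.2), that statement is equivalent to the scalar Stein–Strömberg conjecture. We use the version of [12] that contains the $O(\log\log n)$ bound. Another version announces a dimension-free scalar estimate. Nothing below depends on that announcement, but (1.2) transfers any scalar bound at once.

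Section 2 collects the tools, and Section 3 states the results. The two theorems are proved in Sections 4 and 5. Section 6 gives two examples on sharpness, and Section 7 concludes.

## 2 Some preliminary results

All measures are $\sigma$-finite, and $q'=q/(q-1)$. For $1<q,r<\infty$, the space $\ell^q(\ell^r)$ consists of arrays $c=(c_{ai})_{a,i\ge1}$ with finite norm
$$
\|c\|_{q,r}=\Big(\sum_a\Big(\sum_i|c_{ai}|^r\Big)^{q/r}\Big)^{1/q}.
$$
For $r=q$ this is $\ell^q$.

Let $\mathcal A_\rho f(x)$ be the average of $f$ over the ball $B(x,\rho)\subset\mathbb R^n$. Put $p_t(z)=(2\pi t)^{-n/2}e^{-|z|^2/2t}$, $P_tf=p_t*f$ and $P_0f=f$. The two maximal operators are
$$
Mf=\sup_{\rho>0}\mathcal A_\rho|f|,\qquad Hf=\sup_{t>0}P_t|f| .
$$

For a Banach function lattice $X$, let $\mathsf H_n(X)$ be the least constant such that
$$
\Big|\Big\{\big\|\max_{t\in J}P_tf\big\|_X>\lambda\Big\}\Big|\le\frac{\mathsf H_n(X)}{\lambda}\|f\|_{L^1(\mathbb R^n;X)}
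$$
for all $f\ge0$, all $\lambda>0$ and all finite $J\subset(0,\infty)$. The maximum is taken in the lattice $X$. Define $\mathsf C_n(X)$ in the same way with $\mathcal A_\rho$, and omit $X$ when $X=\mathbb R$. By monotone convergence, this agrees with (1.1) for $X=\ell^q$.

The first lemma is contained in Theorem C and Lemma 2.3 of [12]. Let $L_1(t)=\log(e+t)$, $L_{j+1}=\log(e+L_j)$ and $\Psi(t)=tL_3(t)$.

**Lemma 2.1.** *There is an absolute constant $C$ such that $\mathsf C_n+\mathsf H_n\le C(1+\log\log(n+3))$ and*
$$
|\{Mf>\lambda\}|+|\{Hf>\lambda\}|\le C\int_{\mathbb R^n}\Psi(|f|/\lambda)\,dx .
$$
*Moreover, $\Psi(ut)\le CuL_2(u)\Psi(t)$ for $u\ge1$ and $t\ge0$.*

The next lemma is also known. Part (i) holds because a UMD lattice is $p$-convex for some $p>1$; see [7, Section 1.f]. Part (ii) follows from the dimension-free $L^p(\mathbb R^n;X)$ bound for $M$ in [2], since $P_t$ is an average of the operators $\mathcal A_\rho$.

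**Lemma 2.2.** *Let $X$ be a UMD Banach function lattice.*

*(i) There are $p_X\in(1,2]$ and $c_X\ge1$ such that, for $1<p\le p_X$ and all finite families $v_i\ge0$ in $X$,*
$$
\big\|\max_iv_i\big\|_X\le c_X\Big(\sum_i\|v_i\|_X^p\Big)^{1/p}.
$$

*(ii) For $1<p<\infty$ there is $B=B(X,p)\ge1$, independent of $n$, such that for all $g\ge0$ and all finite $J\subset[0,\infty)$,*
$$
\big\|\max_{t\in J}P_tg\big\|_{L^p(\mathbb R^n;X)}\le B\|g\|_{L^p(\mathbb R^n;X)} .
$$

Let $\xi_q$ denote a Fréchet variable, so that $\mathbb P(\xi_q\le t)=e^{-t^{-q}}$ for $t>0$. For $q>1$ we have $\mathbb E\xi_q=\Gamma(1/q')$. The following construction is standard in extreme value theory; see Tawn [11].

**Lemma 2.3.** *Let $1<q\le r<\infty$. There are positive random variables $\zeta_{ai}$ such that, for every finitely supported array $c\ge0$, the variable $\max_{a,i}\zeta_{ai}c_{ai}$ has the law of $\|c\|_{q,r}\,\xi_q$.*

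*Proof.* Take independent variables $\sigma_a$ and $\eta_{ai}$, where $\eta_{ai}$ has the law of $\xi_r$ and $\mathbb Ee^{-u\sigma_a}=e^{-u^{q/r}}$. Thus $\sigma_a$ is positive stable if $q<r$, and $\sigma_a=1$ if $q=r$. Put $\zeta_{ai}=\sigma_a^{1/r}\eta_{ai}$. Conditioning on $(\sigma_a)$ gives, for $t>0$,
$$
\mathbb P\Big(\max_{a,i}\zeta_{ai}c_{ai}\le t\Big)=\prod_a\mathbb E\exp\Big(-\sigma_at^{-r}\sum_ic_{ai}^r\Big)=\exp\big(-t^{-q}\|c\|_{q,r}^q\big).\qquad\square
$$

**Lemma 2.4.** *The heat kernel has the following properties.*

*(i) If $t\le t'\le(1+1/n)t$, then $p_t\le2p_{t'}$.*

*(ii) The function $t\mapsto p_t(z)$ increases on $(0,|z|^2/n]$.*

*(iii) For $\tau>0$, $\int\sup_{t\ge\tau}|\nabla p_t(z)|\,dz\le12\,n^{3/2}\tau^{-1/2}$.*

*(iv) For $f\ge0$, $\mathcal A_\rho f\le C\sqrt n\,P_{\rho^2/n}f$ with an absolute constant $C$.*

*Proof.* For (i), note that $p_t/p_{t'}\le(t'/t)^{n/2}\le\sqrt e$. Part (ii) follows by differentiation.

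For (iii), put $t_i=\tau(1+1/n)^i$. For $t\in[t_i,t_{i+1}]$, part (i) gives
$$
|\nabla p_t(z)|=|z|p_t(z)/t\le2|z|p_{t_{i+1}}(z)/t_i .
$$
The right side has integral at most $2\sqrt{nt_{i+1}}/t_i\le2\sqrt{2n/t_i}$. Sum over $i\ge0$, using $1-(1+1/n)^{-1/2}\ge1/(4n)$.

Part (iv) is the pointwise bound used in [9]. On $B(0,\rho)$ we have $p_{\rho^2/n}\ge(2\pi e\rho^2/n)^{-n/2}$, and Stirling's formula gives $|B(0,\rho)|\ge c\,n^{-1/2}(2\pi e\rho^2/n)^{n/2}$ with an absolute $c>0$. $\square$

## 3 Main results

Subsection 3.1 states the extension principle and the theorem for UMD lattices. Subsection 3.2 derives their consequences.

### 3.1 A primary result

Let $(S,\mu)$ and $(S',\nu)$ be measure spaces. Let $\mathcal C$ be a cone of nonnegative measurable functions on $S$ that is closed under finite maxima. A map $T$ from $\mathcal C$ to measurable functions $S'\to[0,\infty]$ is called *monotone* if

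- $T(uf)=uTf$ for all $u>0$, and
- $f\le g$ implies $Tf\le Tg$ almost everywhere.

Every supremum of positive linear operators is monotone. For an array $f=(f_{ai})$ in $\mathcal C$ we write $Tf=(Tf_{ai})$. Define
$$
\kappa_q=\Gamma(1/q')\,\inf_{s>0}\frac{s}{1-e^{-s^q}} .
$$

**Theorem 3.1.** *Let $1<q,r<\infty$.*

*(i) Suppose $q\le r$. Let $T$ be monotone, and let $\Phi:[0,\infty]\to[0,\infty]$ be nondecreasing. Assume that*
$$
\nu\{Tg>\lambda\}\le\int_S\Phi(g/\lambda)\,d\mu\qquad(g\in\mathcal C,\ \lambda>0). \tag{3.1}
$$
*Then, for every array $f$ in $\mathcal C$ and all $s,\lambda>0$,*
$$
\nu\{\|Tf\|_{q,r}>\lambda\}\le\frac1{1-e^{-s^q}}\int_S\mathbb E\,\Phi\Big(\frac{s\,\xi_q\|f\|_{q,r}}{\lambda}\Big)d\mu . \tag{3.2}
$$
*In particular, if $T$ has weak type $(1,1)$ with constant $A$, then*
$$
\nu\{\|Tf\|_{q,r}>\lambda\}\le\frac{\kappa_qA}{\lambda}\int_S\|f\|_{q,r}\,d\mu . \tag{3.3}
$$

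*(ii) Suppose $r<q$. There is a supremum $T$ of positive contractions of $L^1$ and $L^\infty$ that has weak type $(1,1)$ with constant $2$, but satisfies (3.3) with no finite constant.*

For general lattices we use the semigroup property instead.

**Theorem 3.2.** *For every UMD Banach function lattice $X$ and every $\varepsilon>0$, there is $C(X,\varepsilon)$ such that*
$$
\mathsf H_n(X)\le C(X,\varepsilon)\,\big(\log(n+2)\big)^{1+\varepsilon}\qquad(n\ge1).
$$

The proofs are given in Sections 4 and 5. We first record the size of $\kappa_q$.

**Proposition 3.1.** *We have $\kappa_q\le1.6\,q'$. Moreover, $\kappa_q\to1$ as $q\to\infty$, and $(q-1)\kappa_q\to1$ as $q\downarrow1$.*

*Proof.* We have $\Gamma(1/q')=q'\,\Gamma(1+1/q')\le q'$, so the choice $s=1$ gives the first claim. The infimum is at least $1$, since $1-e^{-s^q}\le\min(1,s^q)\le s$.

As $q\to\infty$, the choice $s=q^{1/q}$ shows that the infimum tends to $1$, and $\Gamma(1/q')\to1$. As $q\downarrow1$, the upper limit of the infimum is at most $s/(1-e^{-s})$ for each $s>0$, hence at most $1$. Also $(q-1)\Gamma(1/q')\to1$. $\square$

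### 3.2 Some corollaries

**Corollary 3.1.** *Let $X=\ell^q(\ell^r)$ with $1<q\le r<\infty$, for instance $X=\ell^q$. Then*
$$
\mathsf C_n\le\mathsf C_n(X)\le\kappa_q\mathsf C_n,\qquad\mathsf H_n\le\mathsf H_n(X)\le\kappa_q\mathsf H_n . \tag{3.4}
$$
*Consequently $\mathsf C_n(X)+\mathsf H_n(X)\le Cq'(1+\log\log(n+3))$ with $C$ absolute. In addition, with $C_q$ depending only on $q$,*
$$
|\{\|Mf\|_{q,r}>\lambda\}|\le C_q\int_{\mathbb R^n}\Psi\big(\|f\|_{q,r}/\lambda\big)\,dx . \tag{3.5}
$$

*Proof.* The lower bounds in (3.4) come from arrays with one nonzero entry, and the upper bounds are (3.3). The second claim then follows from Lemma 2.1.

For (3.5), apply (3.2) with $s=1$ and $\Phi=C\Psi$. By Lemma 2.1,
$$
\mathbb E\Psi(\xi_qt)\le\Psi(t)\big(1+C\,\mathbb E[\xi_qL_2(\xi_q)]\big),
$$
and the last expectation is finite because $q>1$. $\square$

Inequality (3.5) is a dimension-free Fefferman–Stein inequality on $L\log\log\log L$. The next corollary is the endpoint case of the conjecture in [1].

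**Corollary 3.2.** *Let $(T_t)$ be a strongly continuous semigroup on $L^1(S,\mu)$ that contracts both the $L^1$ norm and the $L^\infty$ norm. Positivity is not assumed. Put $A^*g=\sup_{t>0}\big|t^{-1}\int_0^tT_ug\,du\big|$. Then, for $1<q<\infty$,*
$$
\mu\Big\{\Big(\sum_i(A^*f_i)^q\Big)^{1/q}>\lambda\Big\}\le\frac{\kappa_q}{\lambda}\int_S\Big(\sum_i|f_i|^q\Big)^{1/q}d\mu . \tag{3.6}
$$
*The same holds for the Cesàro averages of a single such contraction.*

*Proof.* Let $U$ be a single contraction and let $Q$ be its linear modulus. Then $Q$ is a positive contraction for both norms, and $|U^kg|\le Q^k|g|$. By Hopf's maximal ergodic inequality, the monotone map $g\mapsto\sup_kk^{-1}\sum_{l<k}Q^lg$ has weak type $(1,1)$ with constant $1$; see [3, Section VIII.6]. So (3.3) gives the discrete statement.

For a semigroup, fix finitely many functions and finitely many rational times. The corresponding averages are $L^1$ limits, as $m\to\infty$, of Cesàro averages of $T_{1/m!}$. Pass to an almost everywhere convergent subsequence and apply Fatou's lemma. This gives (3.6) for the chosen functions and times. The averages are continuous in $t$, so monotone convergence gives the general case. $\square$

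The two theorems together give a bound in the range where the general principle fails.

**Corollary 3.3.** *Let $X=\ell^q(\ell^r)$ with $1<r<q<\infty$, and put $\delta=1/r-1/q$. For every $\varepsilon>0$ there is $C=C(q,r,\varepsilon)$ such that*
$$
\mathsf H_n(X)\le C\big(\log(n+2)\big)^{\delta+\varepsilon},\qquad\mathsf C_n(X)\le Cn^{\delta/2+\varepsilon}.
$$

*Proof.* Fix $\theta\in(\delta,1)$. Choose $u$ with $\max(0,1/r-\theta)<u<\min(1/q,1-\theta)$. Define $q_0,r_0,s\in(1,\infty)$ by
$$
\frac{1-\theta}s=u,\qquad\frac\theta{q_0}=\frac1q-u,\qquad\frac\theta{r_0}=\frac1r-u,
$$
and let $Y=\ell^{q_0}(\ell^{r_0})$.

Given $f\ge0$, write pointwise $f_{ai}=F\rho_a\varphi_{ai}$, where $F=\|f\|_X$, $\sum_a\rho_a^q=1$, and $\sum_i\varphi_{ai}^r=1$ for each $a$. Put
$$
g_{ai}=F\rho_a^{q/q_0}\varphi_{ai}^{r/r_0},\qquad h_{ai}=F\rho_a^{q/s}\varphi_{ai}^{r/s}.
$$
Then $f=g^\theta h^{1-\theta}$ and $\|g\|_Y=\|h\|_{s,s}=F$. Hölder's inequality, first for $P_t$ and then for the mixed norms, gives
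$$
\|Hf\|_X\le\|Hg\|_Y^\theta\,\|Hh\|_{s,s}^{1-\theta}.
$$
So for any $\beta>0$, the inequality $\|Hf\|_X>\lambda$ forces $\|Hg\|_Y>\lambda\beta^{1-\theta}$ or $\|Hh\|_{s,s}>\lambda\beta^{-\theta}$. Taking $\beta=\mathsf H_n(Y)/\mathsf H_n(\ell^s)$ yields
$$
\mathsf H_n(X)\le2\,\mathsf H_n(Y)^\theta\,\mathsf H_n(\ell^s)^{1-\theta}.
$$
The same argument applies to $\mathsf C_n$, and $\mathsf C_n(Y)\le C\sqrt n\,\mathsf H_n(Y)$ by Lemma 2.4(iv). Now apply Theorem 3.2 to the UMD lattice $Y$ and Corollary 3.1 to $\ell^s$, with $\theta$ close to $\delta$. $\square$

## 4 Proof of Theorem 3.1

### 4.1 The case $q\le r$

First suppose that only finitely many $f_{ai}$ are nonzero. Take the variables $\zeta_{ai}$ of Lemma 2.3, and define random functions on $S$ and $S'$ by
$$
g=s\max_{a,i}\zeta_{ai}f_{ai},\qquad h=s\max_{a,i}\zeta_{ai}\,Tf_{ai}.
$$
Both are jointly measurable in the random parameter and the space variable.

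Each realization of $g$ lies in $\mathcal C$ and dominates every $s\zeta_{ai}f_{ai}$. Since $T$ is monotone, $h\le Tg$ almost everywhere. So (3.1) gives, for each realization,
$$
\nu\{h>\lambda\}\le\int_S\Phi(g/\lambda)\,d\mu . \tag{4.1}
$$

We now take expectations. By Lemma 2.3, $g(y)$ has the law of $s\,\xi_q\|f(y)\|_{q,r}$ for each $y\in S$. By the same lemma, at each $x$ with $\|Tf(x)\|_{q,r}>\lambda$,
$$
\mathbb P(h(x)>\lambda)=1-\exp\big(-s^q\lambda^{-q}\|Tf(x)\|_{q,r}^q\big)\ge1-e^{-s^q}.
$$
This also holds if some $Tf_{ai}(x)$ is infinite. Tonelli's theorem turns (4.1) into (3.2).

For a general array, apply this to the entries with $a,i\le m$. The right side of (3.2) for the truncated array is at most that for $f$. The sets on the left increase to $\{\|Tf\|_{q,r}>\lambda\}$ as $m\to\infty$. This proves (3.2).

To obtain (3.3), take $\Phi(t)=At$ and optimize over $s$. $\square$

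### 4.2 The case $r<q$

Give $S_N=\{1,\dots,N\}^N$ the uniform probability $\mu$. Let $[x_1,\dots,x_a]$ be the cylinder with these first $a$ coordinates. For $1\le a,i\le N$, define
$$
T_{ai}g(x)=\mathbf 1_{\{x_a=1\}}\cdot\big(\text{average of }g\text{ over }[x_1,\dots,x_{a-1},i]\big),\qquad Tg=\max_{a,i}T_{ai}g .
$$
Each $T_{ai}$ is a positive contraction of $L^1$ and of $L^\infty$.

Let $g\ge0$, and let $\Omega$ be the union of the maximal cylinders on which the average of $g$ exceeds $\lambda$. Here $S_N$ itself counts as a cylinder. Then $\mu(\Omega)\le\|g\|_1/\lambda$.

Suppose that $x\notin\Omega$ and $T_{ai}g(x)>\lambda$. Every cylinder strictly containing $[x_1,\dots,x_{a-1},i]$ contains $x$. So $[x_1,\dots,x_{a-1},i]$ is one of the maximal cylinders. The point $x$ lies in $[x_1,\dots,x_{a-1},1]$, which is determined by that cylinder and has the same measure. Hence
$$
\mu\{Tg>\lambda\}\le2\mu(\Omega)\le2\|g\|_1/\lambda .
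$$

Now take $f_{ai}=\mathbf 1_{\{x_a=i\}}$. Then $\|f\|_{q,r}=N^{1/q}$ everywhere. If $x_a=1$, then $Tf_{ai}(x)\ge T_{ai}f_{ai}(x)=1$ for all $i$. Thus $\|Tf\|_{q,r}\ge N^{1/r}$ on a set of measure $1-(1-1/N)^N\ge1/2$.

The vector-valued weak type constant is therefore at least $\frac12N^{1/r-1/q}$, which is unbounded in $N$. The direct sum of these operators on the disjoint union of the spaces $S_N$ proves (ii). $\square$

## 5 Proof of Theorem 3.2

Fix $p\in(1,p_X]$ with $p\le1+\varepsilon$, and take $c=c_X$ and $B$ from Lemma 2.2. Throughout this section, $f\in L^1(\mathbb R^n;X)$ is nonnegative, $F=\|f\|_X$ and $\lambda>0$.

### 5.1 A bounded range of times

We split $f$ according to the time at which the scalar solution $P_tF$ releases its mass below the level $\lambda$. This is a parabolic relative of the partial balayage used in [9]. We then group the times dyadically, as in the Rademacher–Menshov argument.

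**Lemma 5.1.** *Let $P=P_\tau$ for some $\tau>0$, and let $N=2^K$. Then*
$$
\Big|\Big\{\big\|\max_{0\le k<N}P^kf\big\|_X>\lambda\Big\}\Big|\le2\big((K+1)Bc\big)^p\,\frac{\|F\|_1}\lambda .
$$

*Proof.* Put $S_k=(P^kF-\lambda)_+$, $R_0=F$, and $R_k=PS_{k-1}$ for $k\ge1$. Since $P$ is positive and preserves constants, $R_k\ge S_k$. Let
$$
D_k=R_k-S_k,\qquad\theta_k=S_k/R_k\in[0,1],
$$
with $0/0=0$. Induction on $k$ gives the first relation below, and the identity $\int R_k=\int S_{k-1}$ gives the second:
$$
\sum_{i\le k}P^{k-i}D_i=P^kF-S_k=\min(P^kF,\lambda),\qquad\sum_{k<N}\|D_k\|_1\le\|F\|_1 . \tag{5.1}
$$

Define nonnegative $X$-valued functions by
$$
v_0=f,\qquad v_k=P(\theta_{k-1}v_{k-1}),\qquad d_k=(1-\theta_k)v_k .
$$
By induction, $\|v_k\|_X\le R_k$, so $\|d_k\|_X\le D_k$. Also by induction,
$$
P^kf=\theta_kv_k+w_k,\qquad\text{where }w_k=\sum_{i\le k}P^{k-i}d_i . \tag{5.2}
$$

For a dyadic block $I\subset\{0,\dots,N-1\}$ with last element $e(I)$, put $d_I=\sum_{i\in I}P^{e(I)-i}d_i$. By (5.1), $\|d_I\|_X\le\lambda$ pointwise. Also by (5.1), the $L^1$ norms of the $d_I$ over all blocks of one length sum to at most $\|F\|_1$. Let $g_j=\max_{|I|=2^j}d_I$ for $0\le j\le K$. Lemma 2.2(i) gives
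$$
\int\|g_j\|_X^p\le c^p\sum_{|I|=2^j}\int\|d_I\|_X^p\le c^p\lambda^{p-1}\|F\|_1 .
$$

The binary expansion of $k+1$ partitions $\{0,\dots,k\}$ into dyadic blocks of distinct lengths. Summing over these blocks,
$$
w_k=\sum_IP^{k-e(I)}d_I\le\sum_{j=0}^K\max_{0\le l<N}P^lg_j .
$$
Lemma 2.2(ii) and Chebyshev's inequality now yield
$$
\Big|\Big\{\big\|\max_{k<N}w_k\big\|_X\ge\lambda\Big\}\Big|\le\big((K+1)Bc\big)^p\,\frac{\|F\|_1}\lambda . \tag{5.3}
$$

Apply (5.3) also to the function $Fv$, where $v\ge0$ is a fixed unit vector of $X$. For this function $w_k=\min(P^kF,\lambda)v$. So the set $\{\max_{k<N}P^kF>\lambda\}$ satisfies the same bound. Outside this set every $\theta_k$ vanishes, and (5.2) gives $P^kf=w_k$. Adding the two estimates proves the lemma. $\square$

Put $b=12n^2$ and $J_k=(b^{2k-2},b^{2k+4}]$ for $k\in\mathbb Z$. Every $t>0$ lies in exactly three of these intervals.

**Lemma 5.2.** *There is $\Lambda\le C(X,p)(\log(n+2))^p$ such that, for every $k$ and every finite $J\subset J_k$,*
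$$
\Big|\Big\{\big\|\max_{t\in J}P_tf\big\|_X>\lambda\Big\}\Big|\le\Lambda\,\frac{\|F\|_1}\lambda .
$$

*Proof.* Let $\tau=b^{2k-2}/n$. For each $t\in J_k$ there is an integer $l\le nb^6$ with $t\le l\tau\le(1+1/n)t$. By Lemma 2.4(i), $P_tf\le2P_\tau^lf$. Apply Lemma 5.1 at level $\lambda/2$, with the least $K$ such that $2^K>nb^6$. $\square$

### 5.2 All times

The reduction to a polynomial range of scales is in the spirit of the localization theorem of Naor and Tao [8]. We use Gundy's form of the Calderón–Zygmund decomposition [6], which needs no doubling constant.

Let $E_k$ be the conditional expectation for the standard grid of cubes of side $b^k$. These grids are nested. Select the maximal cubes on which the average of $F$ exceeds $\lambda$. Let $\Omega$ be their union, and let $\Omega_k$ be the union of those of side $b^k$. Put $f_k=f\mathbf 1_{\Omega_k}$ and $F_k=F\mathbf 1_{\Omega_k}$.

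Let $\Omega^*$ be the union of the selected cubes, each dilated about its center by the factor $1+2/n$. Then $F\le\lambda$ almost everywhere off $\Omega$, and
$$
|\Omega^*|\le e^2\|F\|_1/\lambda . \tag{5.4}
$$

**Step 1: the good function.** Put
$$
g=f\mathbf 1_{\Omega^c}+\sum_kE_{k+1}f_k,\qquad G_k=E_{k+1}F_k .
$$
The function $G_k$ is supported on parents of selected cubes of side $b^k$. On such a parent, maximality gives
$$
E_{k+1}\sum_{l\le k}G_l=E_{k+1}\sum_{l\le k}F_l\le E_{k+1}F\le\lambda .
$$
Hence
$$
\int\Big(\sum_kG_k\Big)^2\le2\sum_k\int G_k\,E_{k+1}\Big(\sum_{l\le k}G_l\Big)\le2\lambda\|F\|_1 .
$$
Since also $\int\sum_kG_k\le\|F\|_1$ and $p\le2$, Hölder's inequality gives $\int(\sum_kG_k)^p\le2\lambda^{p-1}\|F\|_1$. Therefore
$$
\int\|g\|_X^p\le6\lambda^{p-1}\|F\|_1 . \tag{5.5}
$$

**Step 2: short times.** Let $t\le b^{2k-2}$, $x\notin\Omega^*$ and $y\in\Omega_k$. Then $|x-y|\ge b^k/n$, so $|x-y|^2/n\ge b^{2k-2}$. By Lemma 2.4(ii),
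$$
P_tf_k(x)\le P_{b^{2k-2}}f_k(x). \tag{5.6}
$$

**Step 3: long times.** Let $Q(y)$ be the grid cube of side $b^{k+1}$ containing $y$. Define
$$
\mathcal K_k(x,y)=\frac1{|Q(y)|}\int_{Q(y)}\ \sup_{t>b^{2k+4}}|p_t(x-y)-p_t(x-y')|\,dy' .
$$
Here $|y-y'|\le\sqrt n\,b^{k+1}$, so Lemma 2.4(iii) gives $\int\mathcal K_k(x,y)\,dx\le12n^2/b=1$. The function $P_tE_{k+1}f_k(x)$ is the integral of $f_k(y)$ against the average of $p_t(x-\cdot)$ over $Q(y)$. Thus, for $t>b^{2k+4}$,
$$
P_tf_k(x)\le P_tE_{k+1}f_k(x)+\int\mathcal K_k(x,y)f_k(y)\,dy . \tag{5.7}
$$

**Step 4: summation.** Fix a finite set $J\subset(0,\infty)$. Put
$$
z=\sum_k\Big(P_{b^{2k-2}}f_k+\int\mathcal K_k(\cdot,y)f_k(y)\,dy\Big),\qquad m_k=\max_{t\in J\cap J_k}P_tf_k ,
$$
with $m_k=0$ if $J\cap J_k$ is empty. Then $\int\|z\|_X\le2\|F\|_1$, and only finitely many $m_k$ are nonzero. By (5.6) and (5.7), outside $\Omega^*$ we have
$$
\max_{t\in J}P_tf\le\max_{t\in J}P_tg+z+3\max_km_k . \tag{5.8}
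$$

If $\|\max_km_k\|_X>\lambda$, then Lemma 2.2(i) gives $\sum_k\min(\|m_k\|_X,\lambda/c)^p\ge(\lambda/c)^p$. By Lemma 5.2 applied to $f_k$,
$$
\int\min(\|m_k\|_X,\lambda/c)^p\le\int_0^{\lambda/c}ps^{p-1}\,\frac{\Lambda\|F_k\|_1}s\,ds=p'\Lambda(\lambda/c)^{p-1}\|F_k\|_1 .
$$
Summing over $k$ gives
$$
\Big|\Big\{\big\|\max_km_k\big\|_X>\lambda\Big\}\Big|\le c\,p'\Lambda\,\|F\|_1/\lambda .
$$

The first term of (5.8) is controlled by (5.5) and Lemma 2.2(ii), and the second by Markov's inequality. Together with (5.4), this yields
$$
\Big|\Big\{\big\|\max_{t\in J}P_tf\big\|_X>5\lambda\Big\}\Big|\le\big(e^2+6B^p+2+c\,p'\Lambda\big)\frac{\|F\|_1}\lambda .
$$
Since $p\le1+\varepsilon$, Theorem 3.2 follows. $\square$

## 6 Examples

**Example 6.1.** *The constant $\kappa_q$ in (3.3) and (3.6) is asymptotically optimal, both as $q\downarrow1$ and as $q\to\infty$.*

On $\mathbb R$, take $T_tg(x)=g(x+t)$ and $f_i=\mathbf 1_{[i,i+1)}$ for $0\le i<N$. Let $m\le N$ and $x\in[j,j+1)$ with $0\le j\le N-m$. Then $A^*f_{j+l}(x)\ge1/(l+1)$ for $0\le l<m$. So the best constant in (3.6) is at least
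$$
\frac{N-m+1}N\Big(\sum_{l=1}^ml^{-q}\Big)^{1/q}.
$$
Letting $N\to\infty$ and then $m\to\infty$ gives the lower bound $(\sum_{l\ge1}l^{-q})^{1/q}$. By Proposition 3.1, its ratio to $\kappa_q$ tends to $1$ at both ends of the range of $q$. $\square$

**Example 6.2.** *In every dimension, $\mathsf C_n(\ell^q)\ge q'/24$.*

Choose $y_1,\dots,y_N$ independently and uniformly in a cube $Q$ of volume $N$. Fix $m>1$, and let $Q_m$ be the set of centers of balls of volume $m$ contained in $Q$. Put
$$
v_i(x)=|B(x,|x-y_i|)|,\qquad\phi(v)=\max(1,v)^{-q}\,\mathbf 1_{\{v\le m\}},\qquad Z(x)=\sum_i\phi(v_i(x)).
$$

For $x\in Q_m$, each $v_i(x)$ has density $1/N$ on $[0,m]$. So $\mathbb EZ(x)=z_m$, where $z_m=\int_0^m\phi\ge1$, and $\operatorname{Var}Z(x)\le z_m$. The Paley–Zygmund inequality gives $\mathbb P(Z(x)>z_m/2)\ge1/8$. Hence some choice of the points satisfies $|\{Z>z_m/2\}|\ge|Q_m|/8$.

Let $f_i=|B(y_i,\eta)|^{-1}\mathbf 1_{B(y_i,\eta)}$. Then $\int\|f\|_{\ell^q}\le N$. Also $Mf_i(x)\ge|B(x,|x-y_i|+\eta)|^{-1}$, which increases to $1/v_i(x)$ as $\eta\downarrow0$. Thus
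$$
(z_m/2)^{1/q}\,|Q_m|/8\le\mathsf C_n(\ell^q)\,N .
$$
Let $N\to\infty$ and then $m\to\infty$. Since $z_m\to q'$ and $(q')^{1/q}\ge e^{-1/e}q'$, the claim follows. $\square$

## 7 Conclusion

For positive maximal operators, the $\ell^q$-valued weak type (1,1) inequality follows from the scalar one, at a cost that depends only on $q$. This proves the endpoint of the vector-valued Hopf–Dunford–Schwartz conjecture. For Euclidean balls it gives, for all $n\ge1$ and $1<q<\infty$,
$$
\max\{\mathsf C_n,\ q'/24\}\le\mathsf C_n(\ell^q)\le1.6\,q'\,\mathsf C_n\le Cq'\big(1+\log\log(n+3)\big).
$$
For a general UMD lattice $X$, we do not know whether $\mathsf H_n(X)$ is comparable to $\mathsf H_n$. Theorem 3.1(ii) shows that positivity and the scalar bound are not enough to decide this.
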